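\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Bochner--Riesz commutators via Mehler's formula]
{Bochner--Riesz commutators for the Hermite operator via Mehler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+|x|^2$ on $\RR^n$, $n\ge2$, and let $b\in\BMO(\RR^n)$. Chen, Lin and Yan proved that the commutators $[b,S_R^\delta(H)]$ of $b$ with the Bochner--Riesz means are uniformly bounded on $L^q$ for $p<q<p'$, provided that $1\le p\le 2n/(n+2)$ and $\delta>n(1/p-1/2)-1/2$. We give a short proof from Mehler's formula, the John--Nirenberg inequality and the Riesz--Thorin theorem. It uses no spectral projection estimate, no finite speed of propagation and no earlier bound for the means themselves.
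\end{abstract}

\maketitle

\section{Introduction}

The classical Bochner--Riesz mean $S_R^\delta$ on $\RR^n$ is the Fourier multiplier with symbol $(1-|\xi|^2/R^2)_+^\delta$. For a function $b$ and a linear operator $T$, write
\[
[b,T]f=b\,Tf-T(bf),
\]
and put $\delta(p)=\max\{n|1/p-1/2|-1/2,\,0\}$. Hu and Lu \cite{HL} showed that $[b,S_R^\delta]$ is bounded on $L^p$ for $b\in\BMO(\RR^n)$ and $\delta(p)<\delta<(n-1)/2$, under the further condition $\delta>(n-1)/(2n+2)$ when $n\ge3$. The necessity of $\delta>\delta(p)$ is due to Lu and Xia \cite{LX}. Chen, Tian and Ward \cite{CTW} treated self-adjoint operators that satisfy a Stein--Tomas estimate and have finite speed of propagation. For Grushin operators, see Molla and Singh \cite{MS}.

Our subject is the Hermite operator $H=-\Delta+|x|^2$ on $\RR^n$, $n\ge2$. If $P_k$ is the orthogonal projection onto the eigenspace with eigenvalue $2k+n$, the Bochner--Riesz means of $H$ are
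\[
S_R^\delta(H)=\sum_{k\ge0}\Big(1-\frac{2k+n}{R^2}\Big)_+^\delta P_k .
\]
Their uniform boundedness on $L^p$ was established by Thangavelu for $\delta>(n-1)/2$ (see \cite{T}), and by Karadzhov \cite{K} for $1\le p\le 2n/(n+2)$ and $\delta>\delta(p)$. Lee and Ryu \cite{LR} found that $\delta>\delta(p)$ is not sufficient for certain $p$ nearer to $2$. We give a new proof of the following theorem of Chen, Lin and Yan \cite[Theorem 1.1]{CLY}.

\begin{theorem}\label{main}
Let $n\ge2$, $1\le p\le 2n/(n+2)$, $\delta>\delta(p)$ and $p<q<p'$. There is a constant $C=C(n,p,q,\delta)$ such that every $b\in\BMO(\RR^n)$ satisfies
\[
\sup_{R>0}\big\|[b,S_R^\delta(H)]\big\|_{q\to q}\le C\|b\|_{\BMO}.
\]
\end{theorem}

The proof in \cite{CLY}, the only earlier one we know, expands the multiplier in the wave propagator $\cos(t\sqrt H)$. It relies on finite speed of propagation, Karadzhov's estimate for $\|P_k\|_{p\to2}$, an $L^2\to L^r$ bound for negative powers of $I+H$, and a lemma from \cite{CTW}. Because the spectrum is discrete, the multiplier is mollified. Most of the work goes into the mollification error, which requires a double dyadic decomposition.

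We expand instead in the operators $e^{-(1+i\tau)H/R^2}$ and cut the $\tau$-axis sharply into dyadic pieces. By Mehler's formula, the piece with $|\tau|\approx L$ has Gaussian decay at the scale
\[
\rho=\min\{L,R^2\}/R .
\]
This scale stops growing at $L=R^2$, which is just where the periodicity in $\tau$, that is, the discreteness of the spectrum, begins to affect the $L^p\to L^2$ norm. One estimate therefore covers all the pieces, and there is no error term. The $L^p\to L^2$ norm is also read off from Mehler's formula, by a $T^*T$ computation. This loses a logarithm of $L$, but nothing in $R$, so the exponent $p=2n/(n+2)$ and the dimension $n=2$ need no separate treatment.

The individual tools are known, and our contribution is this way of combining them. The expansion in complex-time heat operators is a standard device; see \cite{DOS}. Chen and Lin \cite[Lemma 2.4]{CL} applied it to Hermite commutators for multipliers with more than $n+1/2$ derivatives. The $T^*T$ method goes back to Tomas \cite{To} and Strichartz \cite{Str}. Restriction estimates are derived from dispersive ones in \cite{BO,COSY}, and the Hermite propagator is used to bound projections and Bochner--Riesz means in \cite{JLR,KT,LR}. Lemma~\ref{loc} is a version with Gaussian tails of \cite[Lemma 3.2]{CTW}, which rests on Fefferman's localization argument \cite{F}; see also \cite{HL} and the Schur test in \cite[Section 2]{COSY2}.

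Sections 2 and 3 contain the whole proof of Theorem~\ref{main}. Section 4 recovers the other two theorems of \cite{CLY}, on Sobolev multipliers and on more general potentials.

\section{Preliminaries}

We write $\|T\|_{p\to q}$ for the norm of $T:L^p(\RR^n)\to L^q(\RR^n)$, $K_T$ for the kernel of $T$, and $\chi_E$ for the indicator of a set $E$. Throughout,
\[
a=n\Big(\frac1p-\frac12\Big).
\]
The condition $p\le 2n/(n+2)$ says that $a\ge1$, and in that case $\delta(p)=a-1/2$.

We use the John--Nirenberg inequality \cite{JN} in the following form: if $b_Q$ is the mean of $b$ over a cube $Q$, then
\begin{equation}\label{JN}
\|b-b_Q\|_{L^r(Q)}\le C_{n,r}|Q|^{1/r}\|b\|_{\BMO},\qquad 1\le r<\infty .
\end{equation}
In particular, if $T$ is bounded on $L^2$, then $[b,T]f$ is a well-defined locally integrable function for each bounded $f$ of compact support. Norms of commutators are computed on such $f$. If $T=\sum T_\ell$ in the $L^2$ operator norm, then $[b,T]f=\sum[b,T_\ell]f$ in $L^1_{\rm loc}$, and so $\|[b,T]\|_{q\to q}\le\sum\|[b,T_\ell]\|_{q\to q}$.

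Mehler's formula (see \cite[(4.1.3)]{T} or \cite[Section 2]{ST}) states that for $\Re z>0$ the kernel of $e^{-zH}$ is
\begin{equation}\label{mehler}
K_z(x,y)=(2\pi\sinh 2z)^{-n/2}
\exp\Big(-\frac{|x-y|^2}{4}\coth z-\frac{|x+y|^2}{4}\tanh z\Big).
\end{equation}
Only its modulus will be needed.

\begin{lemma}\label{heat}
Let $z=u+iv$ with $u>0$, and let $1\le p\le2$. Then
\begin{align}
|K_z(x,y)|&\le (u+|\sin2v|)^{-n/2}\exp\Big(-\frac{u|x-y|^2}{4(u^2+\sin^2v)}\Big),\label{gauss}\\
\|e^{-zH}\|_{p\to p'}&\le (u+|\sin 2v|)^{-a}.\label{disp}
\end{align}
\end{lemma}

\begin{proof}
Since $|\sinh 2z|^2=\sinh^22u+\sin^22v$, we have $2\pi|\sinh2z|\ge u+|\sin2v|$. Both $\tanh z$ and $\coth z$ have positive real part, and
\[
\frac1{\Re\coth z}=\frac{\sinh^2u+\sin^2v}{\sinh u\cosh u}\le u+\frac{\sin^2v}{u}.
\]
Thus \eqref{mehler} gives \eqref{gauss}, and hence \eqref{disp} for $p=1$. The general case follows by Riesz--Thorin interpolation with $\|e^{-zH}\|_{2\to2}\le1$.
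\end{proof}

\section{Proof of Theorem~\ref{main}}

The function $b$ enters only through the next lemma.

\begin{lemma}\label{loc}
Let $1\le p<q<2$, $0<\theta<1$ and $c>0$. Suppose that an integral operator $T$ satisfies, for some $A,B,\rho>0$,
\[
\|T\|_{p\to2}\le A\rho^{-a}
\qquad\text{and}\qquad
|K_T(x,y)|\le B\rho^{-n}e^{-c|x-y|^2/\rho^2}.
\]
Then $\|[b,T]\|_{q\to q}\le CA^{1-\theta}B^{\theta}\|b\|_{\BMO}$, where $C=C(n,p,q,\theta,c)$.
\end{lemma}

\begin{proof}
By dilation and homogeneity we may take $\rho=1$ and $\|b\|_{\BMO}=1$. For $k,m\in\ZZ^n$ put $Q_k=k+[0,1)^n$ and $T_{km}=\chi_{Q_k}T\chi_{Q_m}$. The two hypotheses give
\[
\|T_{km}\|_{p\to2}\le\min\big\{A,\,CBe^{-c|k-m|^2/2}\big\}
\le CA^{1-\theta}B^\theta e^{-c\theta|k-m|^2/2}.
\]
Choose a cube $Q\supset Q_k\cup Q_m$ of side $1+|k-m|$, and write
\[
[b,T_{km}]=(b-b_Q)T_{km}-T_{km}(b-b_Q).
\]
As $p<q<2$, H\"older's inequality and \eqref{JN} show that multiplication by $b-b_Q$ maps $L^2(Q_k)$ to $L^q(Q_k)$, and $L^q(Q_m)$ to $L^p(Q_m)$, with norm at most $C|Q|$. The inclusions between the same spaces have norm $1$. Hence $\|[b,T_{km}]\|_{q\to q}\le C|Q|\,\|T_{km}\|_{p\to2}$, and
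\[
\|[b,T]f\|_{L^q(Q_k)}\le CA^{1-\theta}B^\theta
\sum_{m\in\ZZ^n}(1+|k-m|)^ne^{-c\theta|k-m|^2/2}\|f\|_{L^q(Q_m)}.
\]
Take the $\ell^q$ norm in $k$ and apply Young's inequality on $\ZZ^n$.
\end{proof}

We shall obtain Theorem~\ref{main} from a statement about general multipliers.

\begin{theorem}\label{mult}
Let $n\ge2$, $1\le p\le2n/(n+2)$, $s>a$ and $p<q<p'$. Suppose that $(1+|\tau|)^sg\in L^2(\RR)$, so that $g$ is integrable, and let
\begin{equation}\label{rep}
G(\lambda)=\int_\RR g(\tau)e^{-(1+i\tau)\lambda}\,d\tau .
\end{equation}
Then
\[
\sup_{R\ge1}\big\|[b,G(H/R^2)]\big\|_{q\to q}\le C\|b\|_{\BMO}\big\|(1+|\tau|)^sg\big\|_2 .
\]
\end{theorem}

To deduce Theorem~\ref{main}, apply Fourier inversion to the continuous integrable function $e^\lambda(1-\lambda)_+^\delta$. This shows that $G(\lambda)=(1-\lambda)_+^\delta$ has the form \eqref{rep} with
\[
g(\tau)=\frac1{2\pi}\int_{-\infty}^1(1-\lambda)^\delta e^{(1+i\tau)\lambda}\,d\lambda
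=\frac{\Gamma(\delta+1)}{2\pi}\,\frac{e^{1+i\tau}}{(1+i\tau)^{\delta+1}} .
\]
Since $\delta>a-1/2$, we can choose $s$ with $a<s<\delta+1/2$, and then $(1+|\tau|)^sg\in L^2$. Theorem~\ref{mult} gives the required bound for $R\ge1$. For $R<1$ we have $S_R^\delta(H)=0$.

\medskip

Theorem~\ref{mult} rests on two estimates for a single dyadic piece. Let $R,L\ge1$, let $h\in L^2(\RR)$ be supported in $[-L,L]$, and set
\begin{equation}\label{piece}
T=\int_\RR h(\tau)e^{-(1+i\tau)H/R^2}\,d\tau,
\qquad M=\min\{L,R^2\},\qquad \rho=\frac MR .
\end{equation}
The constants $C,c>0$ below do not depend on $R$, $L$ or $h$.

\begin{lemma}\label{ker}
The kernel of $T$ satisfies
$|K_T(x,y)|\le CL^{n+1}\|h\|_2\,\rho^{-n}e^{-c|x-y|^2/\rho^2}$.
\end{lemma}

\begin{lemma}\label{ptwo}
If $1\le p\le 2n/(n+2)$, then
$\|T\|_{p\to2}\le CL^a\sqrt{\log(2L)}\,\|h\|_2\,\rho^{-a}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{mult}]
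Normalize $\|b\|_{\BMO}=\|(1+|\tau|)^sg\|_2=1$. Let $g_0=g\chi_{\{|\tau|\le1\}}$ and $g_\ell=g\chi_{\{2^{\ell-1}<|\tau|\le2^\ell\}}$ for $\ell\ge1$, so that $\|g_\ell\|_2\le C2^{-\ell s}$. Let $T_\ell$ be the operator \eqref{piece} with $h=g_\ell$ and $L=2^\ell$. As $g\in L^1$, we have $G(H/R^2)=\sum_\ell T_\ell$ in the $L^2$ operator norm.

Fix $\theta\in(0,1)$ with $(n+1)\theta<s-a$. For $p<q<2$, Lemmas~\ref{loc}, \ref{ker} and \ref{ptwo} give
\[
\big\|[b,G(H/R^2)]\big\|_{q\to q}
\le C\sum_{\ell\ge0}2^{-\ell s}\big(2^{\ell a}\sqrt{1+\ell}\,\big)^{1-\theta}\,2^{\ell(n+1)\theta}\le C .
\]
The adjoint of $[b,G(H/R^2)]$ is $-[\overline b,\overline G(H/R^2)]$, and $\overline G$ is given by \eqref{rep} with $\overline{g(-\tau)}$ in place of $g(\tau)$. So the range $2<q<p'$ follows by duality, and $q=2$ by interpolation.
\end{proof}

\subsection{Proof of Lemma~\ref{ker}}
For $|\tau|\le L$, apply \eqref{gauss} with $u=1/R^2$ and $v=\tau/R^2$. Both $u$ and $|\sin v|$ are at most $M/R^2$, so
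\[
|K_{(1+i\tau)/R^2}(x,y)|\le R^ne^{-|x-y|^2/(8\rho^2)}.
\]
Integrate against $|h(\tau)|$, and use $\|h\|_1\le\sqrt{2L}\,\|h\|_2$ and $R^n=M^n\rho^{-n}\le L^n\rho^{-n}$. \qed

\subsection{Proof of Lemma~\ref{ptwo}}
Since $a\ge1$, estimate \eqref{disp} gives
\[
\|e^{-(2+i\tau)H/R^2}\|_{p\to p'}\le R^{2a}w(\tau),
\qquad\text{where}\quad w(\tau)=\frac1{1+R^2|\sin(2\tau/R^2)|}.
\]
For $f\in L^p\cap L^2$, expand the square and use $2|h(\tau)h(\sigma)|\le|h(\tau)|^2+|h(\sigma)|^2$ to get
\begin{align*}
\|Tf\|_2^2
&=\int_{-L}^L\int_{-L}^L h(\tau)\overline{h(\sigma)}\,
\big\langle e^{-(2+i(\tau-\sigma))H/R^2}f,f\big\rangle\,d\tau\,d\sigma\\
&\le R^{2a}\|h\|_2^2\,\|f\|_p^2\int_{-2L}^{2L}w(\tau)\,d\tau .
\end{align*}
The function $w$ has period $\pi R^2/2>M$, and $w(\tau)\le(1+|\tau|)^{-1}$ for $|\tau|\le\pi R^2/4$. Its integral over any interval of length $M$ is therefore at most
$\int_{-M/2}^{M/2}(1+|\tau|)^{-1}d\tau\le2\log(2L)$. At most $5L/M$ such intervals cover $[-2L,2L]$. Since $\rho R=M\le L$, we conclude that
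\[
\rho^{2a}\|T\|_{p\to2}^2\le10\,M^{2a-1}L\log(2L)\,\|h\|_2^2\le10\,L^{2a}\log(2L)\,\|h\|_2^2 .
\]
This proves Lemma~\ref{ptwo}, and with it Theorems~\ref{mult} and \ref{main}. \qed

\section{Extensions}

The method also yields Theorems 3.2 and 4.1 of \cite{CLY}. Fix $n\ge2$ and $1\le p\le2n/(n+2)$. Let $H_V=-\Delta+V$ with $V$ continuous, and assume that for some $\kappa>0$
\begin{equation}\label{V}
V(x)\ge\kappa^2|x|^2,\qquad
\|\chi_{[k,k+1)}(H_V)\|_{p\to2}^2\le C(1+k)^{a-1}\quad(k=0,1,2,\dots).
\end{equation}
The potentials considered in \cite{CLY} satisfy $V\sim|x|^2$, $|\nabla V|\sim|x|$ and $|\partial_x^2V|\le1$. For these, the second condition in \eqref{V} is a result of Koch and Tataru \cite[Theorem 4]{KT}. We write $W_s^2$ for the $L^2$ Sobolev space of order $s$ on $\RR$.

\begin{theorem}\label{ext}
Let $\HH$ be either $H$ or an operator $H_V$ satisfying \eqref{V}. Let $s>a$ and $p<q<p'$. If $F\in W^2_s$ is continuous and supported in $[-1,1]$, then
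\[
\sup_{t>0}\big\|[b,F(t\sqrt\HH)]\big\|_{q\to q}\le C\|b\|_{\BMO}\|F\|_{W_s^2}.
\]
In particular, the conclusion of Theorem~\ref{main} holds for $H_V$.
\end{theorem}

\begin{proof}
\emph{Step 1: Theorem~\ref{mult} holds for $H_V$.} This step is not needed when $\HH=H$. It suffices to prove Lemmas~\ref{ker} and \ref{ptwo} with $H_V$ in place of $H$.

Let $K^V_z$ be the kernel of $e^{-zH_V}$, where $z=u+iv$ and $0<u\le1$. We have
\begin{equation}\label{two}
|K_z^V(x,y)|\le Cu^{-n/2}\min\big\{e^{-cu|x-y|^2/|z|^2},\ e^{-cu|x-y|^2}\big\}.
\end{equation}
The first bound is the standard extension to complex time of the Gaussian heat kernel estimate, valid whenever $V\ge0$; see \cite[Theorem 3.4.8]{D} or \cite[Theorem 7.2]{O}. For the second, the Feynman--Kac formula shows that $K^V_u$ is dominated by the heat kernel of $-\Delta+\kappa^2|x|^2$. A rescaling of \eqref{mehler} then gives $K_u^V(x,x)\le Cu^{-n/2}e^{-cu|x|^2}$. Now use $|K_z^V(x,y)|^2\le K_u^V(x,x)K_u^V(y,y)$, which is the Cauchy--Schwarz inequality for the eigenfunction expansion.

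Take $z=(1+i\tau)/R^2$ with $|\tau|\le L$. Since $\rho^{-2}=\max\{R^2/L^2,R^{-2}\}$, the right side of \eqref{two} is at most $CR^ne^{-c|x-y|^2/(2\rho^2)}$. Lemma~\ref{ker} follows as before.

Next, $T=e^{-H_V/R^2}\widehat h(H_V/R^2)$, where $\widehat h(\lambda)=\int h(\tau)e^{-i\tau\lambda}d\tau$. With $I_k=[k/R^2,(k+1)/R^2]$, orthogonality and \eqref{V} give
\begin{align*}
\|T\|_{p\to2}^2
&\le C\sum_{k\ge0}(1+k)^{a-1}e^{-2k/R^2}\sup_{I_k}|\widehat h|^2\\
&\le CR^{2a-2}\sum_{k\ge0}\int_{I_k}\big(R^2|\widehat h|^2+2|\widehat h|\,|\widehat h'|\big)
\le CR^{2a}\Big(1+\frac L{R^2}\Big)\|h\|_2^2,
\end{align*}
where the last step is Plancherel's theorem. As $1+L/R^2\le2L/M$, we obtain $\rho^{2a}\|T\|^2_{p\to2}\le CL^{2a}\|h\|_2^2$, which gives Lemma~\ref{ptwo}.

\smallskip
\emph{Step 2: passage to $\sqrt\HH$.} If $G\in W_s^2$ is supported in $[-2,2]$, then
\begin{equation}\label{sob}
\sup_{R>0}\big\|[b,G(\HH/R^2)]\big\|_{q\to q}\le C\|b\|_{\BMO}\|G\|_{W_s^2}.
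\end{equation}
For $R\ge1$ this is Theorem~\ref{mult}, with $g$ the inverse Fourier transform of $e^\lambda G(\lambda)$. The bottom $\lambda_0$ of the spectrum of $\HH$ is positive, and $G(\HH/R^2)=0$ if $R^2<\lambda_0/2$. For the remaining $R<1$, apply the case $R=1$ to $G(\cdot/R^2)$.

Choose $\psi\in C_c^\infty(-\sqrt2,\sqrt2)$ equal to $1$ on $[-1,1]$, and put $\phi(x)=\psi(x)-\psi(2x)$. For $x>0$,
\begin{equation}\label{dec}
F(x)=F(0)\psi(x)+\sum_{k\ge0}(\phi F_k)(2^kx),
\qquad F_k(x)=F(2^{-k}x)-F(0).
\end{equation}
Since $s>1$, we have $|F(0)|\le C\|F\|_{W^2_s}$ and $\|F'(r\,\cdot)\|_{W^2_{s-1}}\le Cr^{-1/2}\|F\|_{W_s^2}$ for $0<r\le1$. Hence both
\[
\frac{F_k(x)}x=\int_0^{2^{-k}}F'(rx)\,dr
\qquad\text{and}\qquad F_k'(x)=2^{-k}F'(2^{-k}x)
\]
have $W^2_{s-1}$ norm at most $C2^{-k/2}\|F\|_{W_s^2}$. The same is then true of $\phi F_k$ and $(\phi F_k)'$, so $\|\phi F_k\|_{W_s^2}\le C2^{-k/2}\|F\|_{W_s^2}$.

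The function $(\phi F_k)(\sqrt\lambda)$, extended by zero to $\lambda\le0$, is supported in $[1/4,2]$, where the square root is smooth. It therefore obeys the same $W^2_s$ bound. Also, $\psi(\sqrt\lambda)$ extends to a smooth function supported in $[-2,2]$. Substitute $t\sqrt\HH$ for $x$ in \eqref{dec}, apply \eqref{sob} to each term, and sum over $k$. This proves the first assertion. The second follows because $(1-x^2)_+^\delta\in W_s^2$ for $s<\delta+1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} F. Bernicot and E. M. Ouhabaz, \emph{Restriction estimates via the derivatives of the heat semigroup and connexion with dispersive estimates}, arXiv:1304.3536.

\bibitem{CL} P. Chen and X. Lin, \emph{A weighted $L^2$ estimate of commutators of Bochner--Riesz operators for Hermite operator}, arXiv:2303.05211.

\bibitem{CLY} P. Chen, X. Lin and L. Yan, \emph{The commutators of Bochner--Riesz operators for Hermite operator}, arXiv:2207.11631.

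\bibitem{COSY} P. Chen, E. M. Ouhabaz, A. Sikora and L. Yan, \emph{Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner--Riesz means}, J. Anal. Math. \textbf{129} (2016), 219--283.

\bibitem{COSY2} P. Chen, E. M. Ouhabaz, A. Sikora and L. Yan, \emph{Sharp spectral multipliers without semigroup framework and application to random walks}, arXiv:1902.11002.

\bibitem{CTW} P. Chen, X. Tian and L. A. Ward, \emph{The commutators of Bochner--Riesz operators for elliptic operators}, Tohoku Math. J. (2) \textbf{73} (2021), 403--419.

\bibitem{D} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz and A. Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. \textbf{196} (2002), 443--485.

\bibitem{F} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.

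\bibitem{HL} G. Hu and S. Lu, \emph{The commutator of the Bochner--Riesz operator}, Tohoku Math. J. (2) \textbf{48} (1996), 259--266.

\bibitem{JLR} E. Jeong, S. Lee and J. Ryu, \emph{Bounds on the Hermite spectral projection operator}, arXiv:2210.03385.

\bibitem{JN} F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem{K} G. Karadzhov, \emph{Riesz summability of multiple Hermite series in $L^p$ spaces}, C. R. Acad. Bulgare Sci. \textbf{47} (1994), 5--8.

\bibitem{KT} H. Koch and D. Tataru, \emph{$L^p$ eigenfunction bounds for the Hermite operator}, Duke Math. J. \textbf{128} (2005), 369--392.

\bibitem{LR} S. Lee and J. Ryu, \emph{Bochner--Riesz means for the Hermite and special Hermite expansions}, arXiv:2104.09826.

\bibitem{LX} S. Lu and X. Xia, \emph{A note on commutators of Bochner--Riesz operator}, Front. Math. China \textbf{2} (2007), 439--446.

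\bibitem{MS} M. N. Molla and J. Singh, \emph{Bochner--Riesz commutators for Grushin operators}, arXiv:2505.16593.

\bibitem{O} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem{ST} P. Sj\"ogren and J. L. Torrea, \emph{On the boundary convergence of solutions to the Hermite--Schr\"odinger equation}, arXiv:0906.3642.

\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{T} S. Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions}, Princeton University Press, 1993.

\bibitem{To} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\end{thebibliography}

\end{document}
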